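\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\re}{\mathrm{Re}}

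\title{Dihedral orbits of invariant words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be the crystal of an irreducible representation of a simple Lie algebra and let $X$ be the set of isolated vertices of $\otimes^rB$. Westbury's cyclic sieving theorem determines the orbits of promotion on $X$. We determine the orbits of the group generated by promotion, evacuation and the diagram automorphisms, for every Lie type, every highest weight and every $r$. The words fixed by any subgroup are in bijection with certain leaves of a tree constructed in the affine Weyl group. If $r=md$ and $d$ exceeds the Coxeter number, the words fixed by the $m$-th power of promotion correspond equivariantly to the words of length $m$ and weight zero. In this range we obtain closed formulae.
\end{abstract}

\tableofcontents

\section{Introduction}
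An action of a cyclic group on a finite set is determined by its character, and a cyclic sieving theorem evaluates this character. For other groups the character is not enough. The dihedral group of order six, for instance, has the same character on orbits of sizes $1,1,6$ as on orbits of sizes $2,3,3$. To determine an action one needs the number of points fixed by each subgroup. In this article we find these numbers for the symmetries of invariant words.

Let $M$ be an irreducible representation of a simple Lie algebra, with crystal $B$. The invariant words of length $r$ are the isolated vertices of $\otimes^rB$, and they form a set $X_r$. Westbury \cite{W} defined a promotion operator $c$ on $X_r$. His main theorem says that the number of words fixed by $c^m$ is, up to sign, the trace of the $m$-th power of the long cycle on the invariant tensors in $\otimes^rM$. This extends the theorem of Rhoades \cite{Rh} on rectangular standard tableaux, which is the case of the vector representation of $\fsl(n)$. Fontaine and Kamnitzer \cite{FK} gave a geometric treatment for minuscule representations.

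The set $X_r$ has further symmetries. Promotion and evacuation generate a dihedral group, and the diagram automorphisms which preserve $M$ also act. The fixed points of a single reflection can again be counted by a trace; see \cite{St,Rh} for tableaux. For subgroups which are not cyclic, the closest result we know is due to Purbhoo \cite{P}. He counts the rectangular standard tableaux fixed by a dihedral subgroup in terms of symmetric ribbon tableaux. The tableaux fixed by $c^m$ were constructed by Purbhoo and Rhee \cite{PR} when $m=n\le r/m$, and by Ahlbach \cite{A} when $r/m\ge 2n-1$. These three papers concern the vector representation of $\fsl(n)$.

Our main result, Theorem \ref{thm:main}, holds for all $M$, all $r$ and all subgroups $\Gamma$. Starting from the highest weight of $M$, we build a finite tree by applying elementary moves in the affine Weyl group. The words fixed by $\Gamma$ are in bijection with the leaves which pass two tests, one on a group of affine isometries and one on a length. This determines $X_r$ up to isomorphism as a set with an action of the whole group. For the subgroups generated by powers of $c$, it evaluates Westbury's polynomial at roots of unity without subtraction.

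The rule has a closed form as soon as $\Gamma$ contains a rotation whose order $d$ exceeds the Coxeter number $h$. Theorem \ref{thm:stable} states that the words in $X_{md}$ fixed by $c^m$ then correspond to the words of weight zero in $\otimes^mB$. The correspondence takes promotion to cyclic shift, and it respects evacuation and the diagram automorphisms. The condition $d>h$ cannot be weakened to $d\ge h$. For dihedral subgroups with $2\le d\le h$ our answer is the rule of Theorem \ref{thm:main}; we have not found a closed formula in that range.

The proof regards an invariant word as a family of polygons in an affine building, as in \cite{FKK,FK}. We shorten these polygons by the method of Deligne and Lusztig \cite{DL}, whose affine version is developed in \cite{He}. A heat equation tells us which move to make. This adapts the gradient flow of He and Nie \cite{HN1,HN2} for conjugacy classes. The key step is to show that a family which cannot be shortened is either empty or has a single component of maximal dimension, and that the lowest frequency of the heat equation decides which. Emptiness comes from non-positive curvature. Uniqueness comes from a full twist in the Hecke algebra, in the manner of the good elements of \cite{GM,HN1}.

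Section \ref{sec:g2} works through the rule for the seven dimensional representation of $G_2$.

Throughout, $\fg$ is a simple complex Lie algebra with weight lattice $P$, root lattice $Q$, Weyl group $W$ and Coxeter number $h$. The number of positive roots is $N$, and $\rho^\vee$ is half the sum of the positive coroots. The diagram automorphism $-w_0$ is written $\lambda\mapsto\lambda^*$. We fix a dominant weight $\varpi$ and put $B=B(\varpi)$.

\section{Dihedral groups}
We take tensor products of crystals so that each prefix of a highest weight word is a highest weight word. Let $X_r$ be the set of isolated vertices of $\otimes^rB$ and let $Z_m$ be the set of all vertices of weight zero in $\otimes^mB$. Note that $X_r$ is empty unless $r\varpi\in Q$.

\begin{defn}
The \emph{promotion} of $x\in X_r$ is the word $c(x)=y\in X_r$ such that $y_1\dotsb y_{r-1}$ and $x_2\dotsb x_r$ lie in the same connected component of $\otimes^{r-1}B$. On $Z_m$ we let $c$ move the first letter to the end. On both sets, \emph{evacuation} is
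\[ e(b_1b_2\dotsb b_k)=\xi(b_k)\dotsb\xi(b_2)\xi(b_1). \]
Here $\xi$ is the Lusztig involution, the unique bijection of $B$ which takes each $\alpha$-string to an $\alpha^*$-string in the reverse order.
\end{defn}

Let $\Theta$ be the group of diagram automorphisms which fix $\varpi$. It acts on $B$, and so on words letter by letter. Put
\[ \fD=\langle c,e\mid e^2=(ec)^2=1\rangle\times\Theta . \]
This group acts on $Z_m$, with $c^m$ acting trivially. It also acts on $X_r$, with $c^r$ acting trivially; the relations follow from Proposition \ref{prop:words}.

We write $X^\Gamma$ for the set of points of $X$ fixed by a subgroup $\Gamma$. By a theorem of Burnside \cite[Chapter XII]{Bu}, an action of a finite group on a finite set $X$ is determined up to isomorphism by the numbers $|X^\Gamma|$.

\section{Polygons}
This section contains the definitions needed to state the main theorem.

\subsection{Affine Weyl groups}
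Give $E=P\otimes\bR$ a $W$-invariant inner product. The \emph{walls} are the hyperplanes $\langle p,\alpha^\vee\rangle=k$ with $k\in\bZ$. Alcoves are open, and $\ba$ is the fundamental alcove. The group $\tW=P\rtimes W$ acts on $E$ and contains the Coxeter group $W_a=Q\rtimes W$. The length $\ell(w)$ is the number of walls separating $\ba$ from $w\ba$. Let $w_\varpi$ be the longest element in the double coset, with respect to $W$, of the translation by $\varpi$. Then
\[ \ell(w_\varpi)=N+2\langle\varpi,\rho^\vee\rangle,\qquad w_\varpi^{-1}=w_\varpi^*. \]

The Hecke algebra has a basis $\{T_w : w\in\tW\}$ over $\bZ[q]$. The relations are $T_xT_y=T_{xy}$ when the lengths add, and $T_s^2=1+qT_s$ for each simple reflection $s$ of $W_a$. The coefficient of $T_1$ is a trace $\tau$, and $\tau(T_xT_y)=\delta_{xy,1}$.

\begin{defn}
Let $n>0$ be even. A \emph{polygon} of period $n$ is a sequence $\bw=(w_j)_{j\in\bZ}$ in $\tW$ with $w_{j+n}=w_j$. We put
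\[ \ell(\bw)=\sum_{j=1}^n\ell(w_j),\qquad T_\bw=T_{w_1}\dotsb T_{w_n}. \]
The \emph{initial polygon} $\bw^\varpi$ has $w_j=w_\varpi$ for $j$ odd and $w_j=1$ for $j$ even.
\end{defn}

We call the integers vertices and label the directed edges by $w(j-1,j)=w_j$ and $w(j,j-1)=w_j^{-1}$. Let $\fD$ act on the vertices by $c(j)=j-2$ and $e(j)=-1-j$, with $\Theta$ acting trivially. The stabiliser of each vertex is $\Theta$. Define a homomorphism $g\mapsto\sigma_g$ from $\fD$ to the diagram automorphisms by $\sigma_c=1$, $\sigma_e=*$ and $\sigma_g=g$ for $g\in\Theta$. Then $\fD$ acts on polygons by
\[ (g\bw)(gi,gj)=\sigma_g(w(i,j)), \]
and it fixes $\bw^\varpi$.

From now on $\Gamma$ is a subgroup of $\fD$ containing $c^{n/2}$, and $\Gamma_0=\Gamma\cap\Theta$.

\subsection{Moves}
A move transfers a factor across a vertex, from one edge to the next.

\begin{defn}
A \emph{move} from $\bw$ consists of two sequences $(a_j)$ and $(b_j)$ of period $n$ such that, for all $j$:
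\begin{itemize}
\item $a_j$ and $b_j$ are longest elements of finite standard parabolic subgroups of $W_a$;
\item at least one of $a_j$ and $b_j$ is $1$;
\item $w_j=a_{j-1}u_jb_j$ with $\ell(w_j)=\ell(a_{j-1})+\ell(u_j)+\ell(b_j)$.
\end{itemize}
A \emph{successor} is a polygon $\bw'$ of period $n$ such that, for all $j$, the element $T_{w'_j}$ has non-zero coefficient in
\[ T_{b_{j-1}}T_{u_j}T_{a_j}. \]
Its \emph{gain} $k(\bw')$ is the sum of the degrees of these coefficients for $1\le j\le n$.
\end{defn}

Attach $a_j$ to the directed edge $(j,j+1)$ and $b_j$ to $(j,j-1)$. If this labelling and $\bw$ are both fixed by $\Gamma$, we speak of a \emph{$\Gamma$-move}. A move is \emph{neutral} if the lengths add in every product $b_{j-1}u_ja_j$. A neutral move has one successor, which has gain $0$ and the same length as $\bw$. For any other move, all successors are shorter than $\bw$.

\begin{defn}
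A polygon fixed by $\Gamma$ is \emph{reduced} if every sequence of $\Gamma$-moves starting from it consists of neutral moves. A \emph{$\Gamma$-tree} is a finite rooted tree of polygons in which:
\begin{itemize}
\item the root is $\bw^\varpi$;
\item the children of each internal node are the $\Gamma$-fixed successors for one $\Gamma$-move;
\item the leaves are reduced.
\end{itemize}
The gain of a leaf is the sum of the gains on the path from the root.
\end{defn}

A $\Gamma$-tree exists by induction on length. There are finitely many polygons of given period and length, so a finite search constructs one.

\begin{ex}\label{ex:pairs}
Suppose $w_0=-1$ and $\Gamma=\langle c,e\rangle$. A fixed polygon is given by a pair $(x,y)=(w_1,w_2)$ with $x^2=y^2=1$. If $s$ is simple and $\ell(sxs)=\ell(x)-2$, there is a $\Gamma$-move whose fixed successors are the pairs $(sxs,y')$ below. The gain for period $2$ is shown in brackets.
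\begin{center}
\begin{tabular}{c|c|c}
$y'$ & $sy>y$ & $sy<y$ \\ \hline
$sy\ne ys$ & $sys\ [0]$ & $sys\ [0]$,\quad $y\ [2]$ \\
$sy=ys$ & $y\ [0]$,\quad $sy\ [1]$ & $sy\ [1]$,\quad $y\ [2]$
\end{tabular}
\end{center}
The roles of $x$ and $y$ may be exchanged. The same four cases occur in the module of Lusztig and Vogan \cite{LV}.
\end{ex}

\subsection{Monodromy}
Let $\bw$ be fixed by $\Gamma$. Define $y_j\in\tW$ by $y_0=1$ and $y_j=y_{j-1}w_j$. For $g\in\Gamma$ the affine isometry
\[ \phi(g)=y_{gj}\,\sigma_g\,y_j^{-1} \]
of $E$ does not depend on $j$. Hence $\phi$ is a homomorphism, which we call the \emph{monodromy}. We write $\phi_{\rm lin}$ for its linear part. The alcoves $A_j=y_j\ba$ satisfy $\phi(g)A_j=A_{gj}$, and $\phi(g)=g$ for $g\in\Gamma_0$. Let $E_0\subseteq E$ be the subspace fixed by $\Gamma_0$.

\begin{defn}\label{def:adm}
Choose $g\in\Gamma$ acting on the vertices by a translation $j\mapsto j+n_0$, with $n_0>0$ as small as possible. The polygon $\bw$ of period $n$ is \emph{admissible} if
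\begin{itemize}
\item the set $E^\phi$ of points fixed by $\phi(\Gamma)$ is not empty, and
\item $\phi_{\rm lin}(g)$ has no eigenvalue $\exp(\ii\theta)$ on $E_0$ with $0<\theta<2\pi n_0/n$.
\end{itemize}
If $E^\phi\neq\emptyset$, we let $\nu(\bw)$ be the number of walls containing $E^\phi$.
\end{defn}

For example, take $n=2md$ and $\Gamma=\langle c^m\rangle$ or $\langle c^m,c^ke\rangle$. The second condition then says that the linear part of $w_1\dotsb w_{2m}$ has no angle of rotation strictly between $0$ and $2\pi/d$.

After a neutral $\Gamma$-move we may use $y_ja_jb_j$ in place of $y_j$, giving up the normalisation $y_0=1$. This leaves $\phi$ unchanged. So neutral $\Gamma$-moves preserve admissibility and $\nu(\bw)$. They also preserve $\tau(T_\bw)$.

\section{Galleries}
In this section we attach two varieties to a polygon. Their components give $X_r$ and $Z_m$, and they behave in the same way under moves.

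\subsection{Varieties}
Let $G$ be the adjoint group Langlands dual to $\fg$. Its maximal torus $T$ has cocharacter lattice $P$, and its flag variety $\cB$ has dimension $N$. Diagram automorphisms act on $G$ preserving a pinning. Put $\cO=\bC[[t]]$ and $\cK=\bC((t))$. We identify $E$ with the standard apartment in the building of $G(\cK)$, so that $t^\lambda$ acts as translation by $\lambda$. Let $I$ be the Iwahori subgroup of $\ba$, and let $U$ be the group of $\cK$-points of the positive maximal unipotent subgroup.

A \emph{chamber} is a point of $G(\cK)/I$. The orbits of $U$ on chambers are the sets $UzI/I$ for $z\in\tW$. Write $\delta(gI,g'I)=w$ if $g^{-1}g'\in IwI$. A \emph{gallery} of type $(w_1,\dotsc,w_p)$ is a sequence of chambers $(C_0,\dotsc,C_p)$ with $\delta(C_{j-1},C_j)=w_j$. The next lemma is standard.

\begin{lemma}\label{lem:cells}
Let $\delta(C,C')=w$. The galleries of type $(w_1,\dotsc,w_p)$ from $C$ to $C'$ form a finite disjoint union of irreducible locally closed pieces. The number of pieces of dimension $\frac12(k+\sum_j\ell(w_j)-\ell(w))$ is the coefficient of $q^kT_w$ in $T_{w_1}\dotsb T_{w_p}$.
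\end{lemma}

\begin{proof}
A step of type $xy$, where the lengths add, can be subdivided uniquely. So assume that each $w_j$ is simple or of length zero. Fix the elements $x_j=\delta(C,C_j)$ and choose the chambers backwards from $C'$. If $w_j=s$ and $x_js>x_j$, then $x_{j-1}=x_js$ and $C_{j-1}$ ranges over a line. If $x_js<x_j$, then either $x_{j-1}=x_js$ and $C_{j-1}$ is unique, or $x_{j-1}=x_j$ and $C_{j-1}$ ranges over a punctured line. These cases match the terms of $T_{x_{j-1}}T_s$, and only the last carries a factor $q$.
\end{proof}

\begin{defn}
Let $Y(\bw)$ be the variety of galleries of type $(w_1,\dotsc,w_n)$ with $C_0=C_n=I$. Let $Y^\circ(\bw)$ be the disjoint union, over $z\in W$, of the varieties of galleries of this type with $C_0=zI$ and $C_n\in UC_0$.

The \emph{degree} of an irreducible component $F$ of either variety is $2\dim F-\ell(\bw)$. The degree of the variety is the largest degree of a component. If this is at most $D$, then $\Irr_D$ denotes the set of components of degree $D$.
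\end{defn}

The sets $\Irr_D$ do not depend on the base vertex or on the orientation. For $Y(\bw)$ this is because it is the quotient of
\[ \{(g_1,\dotsc,g_n)\in Iw_1I\times\dotsb\times Iw_nI : g_1\dotsb g_n=1\} \]
by the connected group $I^{n-1}$. Cyclic permutation, the map to $(g_n^{-1},\dotsc,g_1^{-1})$ and the diagram automorphisms therefore give bijections of components which preserve dimension.

For $Y^\circ(\bw)$, partition the galleries by the elements $z_j\in\tW$ with $C_j\in Uz_jI$. The parts are indexed by periodic sequences $(z_j)$ up to left multiplication by $P$. Put $U'=UT(\cO)$. Each part is the quotient of
\[ \prod_{j=1}^n\bigl(Iw_jI\cap z_{j-1}^{-1}U'z_j\bigr) \]
by the product of the connected groups $I\cap z_j^{-1}U'z_j$. So a component of a part is a choice of one component in each factor, and the same three operations apply. Inverting the $j$-th factor changes its contribution to the dimension by the relative dimension of the stabilisers of $z_{j-1}I$ and $z_jI$ in $U'$. These changes cancel over a period.

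Thus each $g\in\fD$ gives bijections $\Irr_DY(\bw)\to\Irr_DY(g\bw)$ and $\Irr_DY^\circ(\bw)\to\Irr_DY^\circ(g\bw)$.

We will use repeatedly the following fact. A surjective morphism whose fibres are irreducible and of constant dimension induces a bijection on components of maximal dimension.

\subsection{Crystals}
Let $\Gr=G(\cK)/G(\cO)$, with base point $L_0$. Let $\Gr^\lambda$ and $S_\mu$ be the orbits $G(\cO)t^\lambda L_0$ and $Ut^\mu L_0$. A \emph{path} of length $k$ is a sequence $(L_0,\dotsc,L_k)$ in which each pair $(L_{j-1},L_j)$ has relative position $\varpi$. We need two known results.

\begin{itemize}
\item[(G1)] The variety $\Gr^\lambda\cap S_\mu$ has pure dimension $\langle\lambda+\mu,\rho^\vee\rangle$, and its components are the vertices of weight $\mu$ in $B(\lambda)$. For a simple root $\alpha$, partition $\Gr^\lambda$ by the relative position $\eta$ of the retractions of $L_0$ and $L_1$ to the Grassmannian of the Levi subgroup of $\alpha$. The $\alpha$-strings correspond to the components of the parts which have dimension $\langle\lambda+\eta,\rho^\vee\rangle$. A vertex belongs to the string whose component contains its generic point. See \cite[Theorem 3.2]{MV} and \cite[Proposition 3.1, Theorem 3.1]{BG}.

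\item[(G2)] The components of the variety of paths with $L_k\in S_\mu$ are the twisted products of components from (G1). So they are the words of weight $\mu$ in $\otimes^kB$. The variety of paths with $L_k\in\Gr^\lambda$ has dimension at most $\langle k\varpi+\lambda,\rho^\vee\rangle$. Its components of this dimension correspond to the copies of $B(\lambda)$ in $\otimes^kB$. A word belongs to the copy whose component contains its generic path. See \cite[Proposition 2.2]{BGL}, and \cite[Theorem 3.2]{BG} applied $k-1$ times.
\end{itemize}

For minuscule $\varpi$, the part of the next proposition which concerns promotion is due to Fontaine and Kamnitzer \cite{FK}.

\begin{prop}\label{prop:words}
For period $2r$, the variety $Y(\bw^\varpi)$ has degree at most $(r-2)N$. For period $2m$, the variety $Y^\circ(\bw^\varpi)$ has degree at most $mN$. There are bijections
\[ X_r\cong\Irr_{(r-2)N}Y(\bw^\varpi),\qquad Z_m\cong\Irr_{mN}Y^\circ(\bw^\varpi) \]
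which commute with $c$, $e$ and $\Theta$.
\end{prop}

\begin{proof}
The components in (G1) are stable under the $\cO$-points of the Borel subgroup, or of the parabolic subgroup of $\alpha$, because these groups are connected. So we may regard them as sets of pairs in $\Gr$ stable under the $\cK$-points. Exchanging the two members of a pair gives a bijection $B(\varpi)\to B(\varpi^*)$ which negates weights and takes $\alpha$-strings to $\alpha$-strings. Its composite with $*$ is therefore $\xi$. The constructions in (G1) and (G2) are compatible with $\Theta$.

Let $F$ be the variety of paths with $L_r=L_0$. By (G2) its dimension is at most $r\langle\varpi,\rho^\vee\rangle$, and it has one component $F_x$ of this dimension for each $x\in X_r$. By the previous paragraph, reversal followed by $*$ takes $F_x$ to $F_{e(x)}$. Suppose that moving the base point from $L_0$ to $L_1$ takes $F_x$ to $F_y$. Deleting the first step from $F_x$ and deleting the last step from $F_y$ give the same component of paths of length $r-1$ ending in $\Gr^{\varpi^*}$. By (G2), the words $x_2\dotsb x_r$ and $y_1\dotsb y_{r-1}$ lie in the same copy of $B(\varpi^*)$. Hence $y=c(x)$.

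Given a point of $F$, choose a chamber over each $L_j$, for $j$ modulo $r$, so that consecutive chambers have relative position $w_\varpi$. The choices form a non-empty open subset of $\cB^r$. The total space is also a homogeneous bundle over the chambers at $L_0$, with fibre $Y(\bw^\varpi)$. So $Y(\bw^\varpi)$ has dimension at most $r\langle\varpi,\rho^\vee\rangle+(r-1)N$, and its components of this dimension correspond to the $F_x$. Their degree is $(r-2)N$.

Now consider a part of $Y^\circ(\bw^\varpi)$. A step of type $w_\varpi$, from $z\in t^\mu W$ to $z'\in t^{\mu'}W$, contributes the variety
\[ R=\{C\in Uz'I/I : \delta(zI,C)=w_\varpi\}. \]
This maps to $t^\mu\Gr^\varpi\cap S_{\mu'}$, and each fibre lies in a Schubert cell of $\cB$. The cell is open for exactly one $z'\in t^{\mu'}W$, which we call generic. So
\[ \dim R\le\langle\varpi+\mu'-\mu,\rho^\vee\rangle+N. \]
Summing over a period shows that the degree is at most $mN$, with equality only if every $z_j$ is generic. Assume that this is so, and translate so that $\mu=0$. Letting $zI$ vary in its open cell multiplies $R$ by an affine space of dimension $N$. The product maps onto $\Gr^\varpi\cap S_{\mu'}$, with fibres open in $\cB^2$. Hence the components of $R$ attain the bound, and they correspond to the letters of weight $\mu'-\mu$. The periodicity of $(z_j)$ says that the $m$ letters have total weight zero. Finally, $c$ permutes the letters cyclically, and $e$ reverses them and applies $\xi$.
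\end{proof}

\subsection{Reduction}

\begin{prop}\label{prop:move}
Consider a $\Gamma$-move from $\bw$, and suppose that $Y(\bw)$ has degree at most $D$. Then $Y(\bw')$ has degree at most $D-k(\bw')$ for every successor $\bw'$, and there is a $\Gamma$-equivariant bijection
\[ \Irr_DY(\bw)\cong\coprod_{\bw'}\Irr_{D-k(\bw')}Y(\bw'). \]
The same holds for $Y^\circ$.
\end{prop}

\begin{proof}
Subdivide the $j$-th step of a gallery according to $w_j=a_{j-1}u_jb_j$. Since one of $b_j$ and $a_j$ is trivial, the resulting cyclic sequence of steps can be regrouped into blocks of type $(b_{j-1},u_j,a_j)$. Move the base vertex to the start of a block, and forget the two inner chambers of every block. The relative positions of the remaining chambers form a successor $\bw'$. In this way the variety is partitioned, and the part belonging to $\bw'$ maps onto $Y(\bw')$, or onto $Y^\circ(\bw')$.

A fibre is a product over the blocks. Each factor is a variety of galleries $(C,C',C'',C''')$ of some type $(b,u,a)$, with $C$ and $C'''$ fixed. We claim that it is irreducible. Let $\mathcal R$ be the residue of $C$ for the parabolic subgroup with longest element $b$. Let $\mathcal R'$ be the residue of $C'''$ for the one with longest element $a$. The factor is a non-empty open subset of
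\[ \{(C',C'')\in\mathcal R\times\mathcal R' : \delta(C',C'')=u\}. \]
Any two such pairs are related by an element of $G(\cK)$, and this element must preserve $\mathcal R$ and $\mathcal R'$. So the displayed set is one orbit of the intersection of two parahoric subgroups. This intersection is connected, which proves the claim.

By Lemma \ref{lem:cells} the fibres have dimension $\frac12(k(\bw')+\ell(\bw)-\ell(\bw'))$. This gives the bound and the bijection. In terms of the elements $g_j$, the construction factors each entry and multiplies neighbouring factors. So it commutes with $\Gamma$.
\end{proof}

A component fixed by $\Gamma$ must belong to a successor fixed by $\Gamma$. This is why a $\Gamma$-tree omits the other successors.

\section{Heat flow}
In this section $\bw$ is a reduced polygon, with monodromy $\phi$ and alcoves $A_j$. We find the components of $Y(\bw)$ of maximal dimension.

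\subsection{Frequencies}
Let $V$ be the affine space of sequences $(p_j)_{j\in\bZ}$ in $E$ such that $p_{gj}=\phi(g)p_j$ for all $g\in\Gamma$. It is a product of copies of $E_0$, one for each orbit of vertices. The barycentres of the $A_j$ form a point of $V$. The heat equation
\begin{equation}\label{eq:heat}
\dot p_j=p_{j-1}+p_{j+1}-2p_j
\end{equation}
is the downward gradient flow on $V$ of the energy $\frac12\sum_{j=1}^n|p_j-p_{j-1}|^2$. The energy is a non-negative quadratic function. So every solution has the form
\begin{equation}\label{eq:modes}
p(t)=p^\infty+\sum_{l=1}^L\exp\bigl(-(2-2\cos\vartheta_l)t\bigr)\,v^{(l)},
\end{equation}
where $p^\infty$ minimises the energy. The numbers $2-2\cos\vartheta_l$ are the non-zero eigenvalues of the Hessian, and we call $0<\vartheta_1<\dotsb<\vartheta_L\le\pi$ the \emph{frequencies}. The increments $p_j^\infty-p_{j-1}^\infty$ are all equal, and they vanish if and only if $E^\phi\ne\emptyset$. The sequence $v^{(l)}$ is bounded and satisfies $v_{j-1}+v_{j+1}=2\cos\vartheta_l\,v_j$. Hence
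\[ v^{(l)}_j=\re\bigl(\exp(\ii j\vartheta_l)\,\zeta_l\bigr) \]
for some $\zeta_l\in E\otimes\bC$, which we take to be real if $\vartheta_l=\pi$.

\begin{lemma}\label{lem:freq}
The polygon $\bw$ is admissible if and only if $E^\phi\ne\emptyset$ and every frequency is at least $2\pi/n$.
\end{lemma}

\begin{proof}
Let $0<\vartheta<2\pi/n$, so that $\vartheta<\pi$. Take $g$ and $n_0$ as in Definition \ref{def:adm}. The sequence $\re(\exp(\ii j\vartheta)\zeta)$ is equivariant under $g$ and $\Gamma_0$ exactly when $\zeta\in E_0\otimes\bC$ and $\phi_{\rm lin}(g)\zeta=\exp(\ii n_0\vartheta)\zeta$. If $g$ and $\Gamma_0$ do not generate $\Gamma$, the other coset reverses $\bZ$. It acts on this eigenspace by an antilinear involution, which has a non-zero fixed vector whenever the eigenspace is non-zero. So $\vartheta$ is a frequency if and only if $\exp(\ii n_0\vartheta)$ is an eigenvalue of $\phi_{\rm lin}(g)$ on $E_0$.
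\end{proof}

\begin{lemma}\label{lem:flow}
After applying neutral $\Gamma$-moves to $\bw$, there is a solution \eqref{eq:modes} such that:
\begin{itemize}
\item $p_j(t)\in A_j$ for all $j$ and all $t\ge0$;
\item $v^{(l)}\neq0$ for all $l$;
\item if $E^\phi\ne\emptyset$, the constant value $o$ of $p^\infty$ lies on exactly $\nu(\bw)$ walls.
\end{itemize}
\end{lemma}

\begin{proof}
The conditions that some $p_j$ lies on some wall define a locally finite arrangement of hyperplanes in $V$. Start the flow at a generic point with $p_j\in A_j$ for all $j$. The last two properties then hold.

The trajectories which meet a given affine subspace of codimension two fill a set of measure zero. Also, a hyperplane is either invariant under the flow, or the flow is tangent to it only along a proper affine subspace. So our trajectory meets the hyperplanes one at a time and transversally. It is bounded, and a non-zero sum of real exponentials has finitely many zeros. So there are finitely many crossings. It suffices to show that each crossing is realised by a neutral $\Gamma$-move.

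Consider the moment of a crossing, and a vertex $j$ such that $p_j$ lies on a wall. Take the affine functions which define the walls through $p_j$ and are positive on $A_j$. Their restrictions to $E_0$ are positive multiples of a single function $\alpha$. They all change sign, so $p_j$ passes into the alcove $A_j'=y_jx_j\ba$, where $x_j$ is the longest element of the stabiliser of $y_j^{-1}p_j$ in $W_a$. By \eqref{eq:heat},
\[ \alpha(p_{j-1})+\alpha(p_{j+1})<0. \]
Choose a neighbour $j'$ of $j$ with $\alpha(p_{j'})<0$. The choices can be made equivariantly, since the stabiliser of $j$ acts trivially on $\bZ$.

Every wall through $p_j$ separates $A_j$ from every alcove whose closure contains $p_{j'}$. Hence $x_j$ is a left factor of $w(j,j')$, with lengths adding. If $j$ and $j'$ choose each other, the same remark applied to $A'_{j'}$ shows that the two factors split off together. Put $a_j=x_j$ if $j'=j+1$ and $b_j=x_j$ if $j'=j-1$, and let all the other labels be $1$. This is a $\Gamma$-move. It is neutral because $\bw$ is reduced, and the alcoves of its successor are the ones which the trajectory enters.
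\end{proof}

\subsection{Curvature}
The building of $G(\cK)$ is a CAT(0) space. We use two properties of such spaces. Local geodesics are geodesics \cite[Proposition II.1.4]{BH}. By Reshetnyak's theorem \cite{Re}, for every closed polygon there is a closed polygon in the Euclidean plane with the same side lengths and with diagonals at least as long.

\begin{prop}\label{prop:empty}
If $\bw$ is not admissible then $Y(\bw)$ is empty. If $E^\phi$ is empty then $Y^\circ(\bw)$ is empty.
\end{prop}

\begin{proof}
By Proposition \ref{prop:move} we may apply neutral moves, so take the solution from Lemma \ref{lem:flow}. If $E^\phi=\emptyset$, put $p=p^\infty$ and $\vartheta=0$. Otherwise put $p=p^\infty+\epsilon v^{(1)}$, for small $\epsilon>0$, and $\vartheta=\vartheta_1$. Letting $t\to\infty$ in \eqref{eq:modes} shows that $p_j$ lies in the closure of $A_j$ in both cases. By Lemma \ref{lem:freq} we have $\vartheta<2\pi/n$.

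The increments $\eta_j=p_j-p_{j-1}$ are not all zero, and they satisfy $\eta_{j-1}+\eta_{j+1}=2\cos\vartheta\,\eta_j$. Taking the inner product with $\eta_j$ and summing over a period gives
\begin{equation}\label{eq:wave}
\sum_{j=1}^n|\eta_j+\eta_{j+1}|^2=(2+2\cos\vartheta)\sum_{j=1}^n|\eta_j|^2 .
\end{equation}

Let $(C_j)_{j\in\bZ}$ be a gallery of type $\bw$. Write $C_j=h_jI$, and let $\hat p_j$ be the point $h_j(y_j^{-1}p_j)$ of the building. The retraction centred at $C_j$ which takes $C_j$ to $A_j$ sends $\hat p_{j\pm1}$ to $p_{j\pm1}$. It preserves distances from $\hat p_j$ and increases no distance. So
\begin{equation}\label{eq:dist}
\dist(\hat p_{j-1},\hat p_j)=|\eta_j|,\qquad \dist(\hat p_{j-1},\hat p_{j+1})\ge|\eta_j+\eta_{j+1}|.
\end{equation}

A point of $Y(\bw)$ extends to a gallery with $\hat p_{j+n}=\hat p_j$. Let $\bar\eta_j$ be the sides of the plane polygon given by Reshetnyak's theorem. Their sum is zero, so Fourier expansion on $\bZ/n$ gives
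\[ \sum_{j=1}^n|\bar\eta_j+\bar\eta_{j+1}|^2\le\bigl(2+2\cos(2\pi/n)\bigr)\sum_{j=1}^n|\bar\eta_j|^2 . \]
This contradicts \eqref{eq:wave} and \eqref{eq:dist}.

A point of $Y^\circ(\bw)$ extends to a gallery with $C_{j+n}=uC_j$ for some $u\in U$. If $E^\phi=\emptyset$, the $\eta_j$ are equal and non-zero. By \eqref{eq:dist} the points $\hat p_j$ then lie on a local geodesic, and so on a geodesic. Hence $\hat p_0$ has an unbounded orbit under $u$. This is impossible, because every element of $U$ fixes a point of the building.
\end{proof}

\subsection{The full twist}

\begin{prop}\label{prop:twist}
If $\bw$ is admissible and $w_1\dotsb w_n\in W_a$, then $\tau(T_\bw)$ is monic of degree $\ell(\bw)-2\nu(\bw)$. Hence $Y(\bw)$ has this degree, and exactly one component attains it.
\end{prop}

\begin{proof}
Take the solution from Lemma \ref{lem:flow}, and use $o$ as the origin. Every $A_j$ has $o$ in its closure.

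For alcoves $A=y\ba$ and $A'=y'\ba$ with $y,y'\in W_a$, put $T(A,A')=T_{y^{-1}y'}$. Then
\begin{equation}\label{eq:merge}
T(A,A')\,T(A',A'')=T(A,A'')
\end{equation}
whenever the sequence $A,A',A''$ crosses no wall twice. The element $\gamma=y_ny_0^{-1}$ lies in $W_a$. So $T_\bw$ is conjugate, by an element of length zero, to $\prod_{j=1}^nT(A_{j-1},A_j)$.

Let $\alpha$ be a linear function defining a wall through $o$. Since $\alpha(p_j(t))\ne0$, there is a least $l$ with $\alpha(\zeta_l)\ne0$. Using this $l$, define
\[ f_\alpha(\bs)=\re\bigl(\exp(\ii s_l)\,\alpha(\zeta_l)\bigr)\qquad\text{for }\bs=(s_1,\dotsc,s_L)\in\bR^L. \]
Call $\bs$ generic if no $f_\alpha(\bs)$ vanishes. In that case let $A(\bs)$ be the alcove containing $\sum_l\epsilon^l\re(\exp(\ii s_l)\zeta_l)$ for small $\epsilon>0$. The sign of $\alpha$ on $A(\bs)$ is the sign of $f_\alpha(\bs)$.

We first replace the $A_j$ by alcoves of this form. Put $\boldsymbol\vartheta=(\vartheta_1,\dotsc,\vartheta_L)$. For small $\epsilon'>0$, put $\bs_j=(j+\epsilon')\boldsymbol\vartheta$ and $A_j^+=A(\bs_j)$. By \eqref{eq:modes}, the sign of $\alpha$ on $A_j$ is the sign of $f_\alpha(j\boldsymbol\vartheta)$ whenever this is non-zero. The zeros of $x\mapsto f_\alpha(x\boldsymbol\vartheta)$ are simple. They are more than $1$ apart if $\vartheta_l<\pi$, and they are the points of $\frac12+\bZ$ if $\vartheta_l=\pi$. Hence three consecutive terms of
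\[ \dotsc,\ A_j,\ A_j^+,\ A_{j+1},\ A_{j+1}^+,\ \dotsc \]
never cross a wall twice. Also $A_n=\gamma A_0$ and $A_n^+=\gamma A_0^+$, so $T(A_0,A_0^+)=T(A_n,A_n^+)$. Using \eqref{eq:merge} and the trace property, we obtain
\[ \tau(T_\bw)=\tau\Bigl(\prod_{j=1}^nT\bigl(A(\bs_{j-1}),A(\bs_j)\bigr)\Bigr). \]

More generally, take any chain of generic points from $\bs_0$ to $\bs_n$ in which each step increases each coordinate by an amount in $[0,\pi]$, and form the corresponding product. We claim that the product does not depend on the chain. Each $f_\alpha$ depends on one coordinate and has its zeros $\pi$ apart. So \eqref{eq:merge} applies to any increasing chain inside a box with sides at most $\pi$. Genericity is a condition on each coordinate separately. So we may refine two given chains to increasing lattice paths in a common grid of generic points, without changing their products. Two such paths are related by flips across squares of the grid, and a flip preserves the product. This proves the claim.

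By Lemma \ref{lem:freq}, every coordinate of $\bs_n-\bs_0=n\boldsymbol\vartheta$ is at least $2\pi$. So we may use a chain whose first two steps are both $(\pi,\dotsc,\pi)$. Such a step crosses every wall through $o$. Let $W_J$ be the finite standard parabolic subgroup given by the type of $o$. Its longest element $w_J$ has length $\nu(\bw)$. All our rewritings preserve the total length, so
\begin{equation}\label{eq:twist}
\tau(T_\bw)=\tau\bigl(T_{w_J}^2H\bigr),
\end{equation}
where $H$ is a product of $\ell(\bw)-2\nu(\bw)$ generators $T_s$ with $s\in J$. The right-hand side is the coefficient of $T_{w_J}$ in $T_{w_J}H$. Each generator raises the degree in $q$ by at most one, and $T_{w_J}T_s=qT_{w_J}+T_{w_Js}$. So this coefficient is monic of the stated degree. The statement about $Y(\bw)$ follows from Lemma \ref{lem:cells}.
\end{proof}

\section{Fixed points}

\subsection{Arbitrary subgroups}
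We can now assemble the main theorem.

\begin{thm}\label{thm:main}
Let $r\ge1$ with $r\varpi\in Q$, and let $\Gamma$ be any subgroup of $\fD$ containing $c^r$. Choose a $\Gamma$-tree of polygons of period $2r$. Every admissible leaf $\bw$, with gain $k$, satisfies
\begin{equation}\label{eq:main}
k+\ell(\bw)-2\nu(\bw)\le(r-2)N .
\end{equation}
The set $X_r^\Gamma$ is in bijection with the set of admissible leaves for which equality holds.
\end{thm}

\begin{proof}
Start from Proposition \ref{prop:words}, and apply Proposition \ref{prop:move} at each internal node. For every leaf, $Y(\bw)$ has degree at most $(r-2)N-k$, and
\[ X_r^\Gamma\cong\coprod_{\text{leaves}}\bigl(\Irr_{(r-2)N-k}Y(\bw)\bigr)^\Gamma . \]
A leaf which is not admissible contributes nothing, by Proposition \ref{prop:empty}. Moves preserve the class of $w_1\dotsb w_{2r}$ in $\tW/W_a=P/Q$, and this class is trivial at the root. So Proposition \ref{prop:twist} applies to each admissible leaf. It gives \eqref{eq:main}. It also shows that the set of components has one element if equality holds, and is empty otherwise. A single element is necessarily fixed by $\Gamma$.
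\end{proof}

By Burnside's theorem this determines the $\fD$-set $X_r$, that is, the number of orbits with each conjugacy class of stabilisers.

Suppose $c^m\in\Gamma$. The $\Gamma$-moves and their fixed successors are the same for all periods $2md$. So one tree serves for every $r=md$, with gains and lengths multiplied by $d$.

\subsection{Words of weight zero}

\begin{thm}\label{thm:stable}
Let $m\ge1$ and $d>h$. The set of words in $X_{md}$ fixed by $c^m$ is isomorphic to $Z_m$ as a $\fD$-set.
\end{thm}

\begin{proof}
By Burnside's theorem it suffices to give a bijection $X_{md}^\Gamma\cong Z_m^\Gamma$ for each $\Gamma$ containing $c^m$. Choose a $\Gamma$-tree. Write $k$ and $\ell$ for the gain and length of a leaf $\bw$ with respect to the period $2m$, and put $\nu=\nu(\bw)$. By Propositions \ref{prop:words} and \ref{prop:move},
\[ Z_m^\Gamma\cong\coprod_{\text{leaves}}\bigl(\Irr_{mN-k}Y^\circ(\bw)\bigr)^\Gamma . \]
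A leaf with $E^\phi=\emptyset$ contributes to neither set, by Proposition \ref{prop:empty}. Assume now that $E^\phi\ne\emptyset$. We show that the leaf contributes one element to each set if $k+\ell=mN$, and nothing otherwise.

Some basic invariant of $W$ is non-zero on any given non-zero vector. So each eigenvalue of an element of $W$ has order dividing a degree of $W$, and this order is at most $h$. In the notation of Definition \ref{def:adm}, $\phi_{\rm lin}(g)^{2m/n_0}$ agrees on $E_0$ with $\phi_{\rm lin}(c^{-m})\in W$. It follows that $\bw$ is admissible for every period $2md'$ with $d'\ge h$. Since $hP\subseteq Q$, we may apply \eqref{eq:main} with $r=mh$. This gives
\begin{equation}\label{eq:h}
k+\ell\le mN-\frac{2(N-\nu)}{h}.
\end{equation}
Note that $\nu\le N$. If $k+\ell=mN$ then $\nu=N$, so $E^\phi$ is a point $o$ of $P$. The stabiliser of $o$ in $\tW$ lies in $W_a$. So in this case $w_1\dotsb w_{2m}\in W_a$ and $m\varpi\in Q$.

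By Theorem \ref{thm:main}, the leaf contributes to $X_{md}^\Gamma$ exactly when $md\varpi\in Q$ and
\[ k+\ell=mN-\frac{2(N-\nu)}{d}. \]
Since $d>h$, comparison with \eqref{eq:h} shows that this happens exactly when $k+\ell=mN$.

The galleries of type $(w_1,\dotsc,w_{2m})$ from a given chamber form an irreducible variety of dimension $\ell$. So $Y^\circ(\bw)$ has degree at most $\ell$. By \eqref{eq:h}, the leaf can contribute to $Z_m^\Gamma$ only if $k+\ell=mN$. Suppose that this holds. The components of degree $\ell$ correspond to those $z\in P\backslash\tW$ for which a generic gallery from $zI$ ends in $UzI$. We must show that there is exactly one such $z$.

After the neutral moves of Lemma \ref{lem:flow}, all the $A_j$ have $o$ in their closure. So the type can be rewritten as a word in the generators of a standard parabolic subgroup $W_J$ which stabilises a special vertex. Every $s\in J$ occurs in this word. Indeed, for period $2mh$ the rewriting which led to \eqref{eq:twist} produces a factor $T_{w_J}$, and it does not change the set of generators used.

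Our galleries therefore stay in the $J$-residue of $zI$. This residue is a flag variety, and the orbits of $U$ meet it in Schubert cells. A generic step of type $s$ goes from the cell indexed by $x\in W_J$ to the cell indexed by the longer of $x$ and $xs$. Since every $s\in J$ occurs, a generic gallery returns to its initial cell exactly when that cell is open. Finally $W_J$ maps bijectively to $P\backslash\tW$. So there is exactly one class $z$ for which $zI$ lies in the open cell of its residue.
\end{proof}

The theorem can fail for $d=h$. For the vector representation of $\fsl(n)$, the set $X_n$ has one element, while $Z_1$ is empty.

\begin{cor}\label{cor:closed}
Let $r=md$ with $d>h$, and let $\Gamma=\langle c^m,c^ke\rangle$. Put $f=1$ if $m$ is odd. If $m$ is even, put $f=0$ for $k$ even and $f=2$ for $k$ odd. Then $|X_r^\Gamma|$ is the constant term of
\[ \Bigl(\sum_{b\in B}x^{\wt(b)+w_0\wt(b)}\Bigr)^{(m-f)/2}\Bigl(\sum_{\xi(b)=b}x^{\wt(b)}\Bigr)^{f}. \]
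In particular, if $w_0=-1$ then
\[ |X_r^\Gamma|=|B|^{(m-f)/2}\,|B^\xi|^f . \]
\end{cor}

\begin{proof}
On $Z_m$ the element $c^ke$ applies $\xi$ to each letter, and permutes the positions by a reflection with $f$ fixed points. A fixed word has a letter fixed by $\xi$ at each fixed position. It has letters $b$ and $\xi(b)$ at each pair of exchanged positions. Now use $\wt(\xi(b))=w_0\wt(b)$.
\end{proof}

\section{The exceptional Lie algebra $G_2$}\label{sec:g2}
We illustrate Theorem \ref{thm:main} with the seven dimensional representation of $G_2$ and $\Gamma=\langle c,e\rangle$. Here $N=h=6$. Number the simple reflections of $W_a$ so that $s_0s_1$, $s_1s_2$ and $s_0s_2$ have orders $3$, $6$ and $2$. Write $s_{121}$ for $s_1s_2s_1$, and so on. Then
\[ w_\varpi=s_{12121}\,s_{02}\,s_{12121}. \]
We use the moves of Example \ref{ex:pairs} and give gains for period $2$.

Five moves take the root $(w_\varpi,1)$ to ten pairs $(s_{02},y)$:
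\begin{center}
\begin{tabular}{c|ccccccc}
$y$ & $1$ & $s_1$ & $s_{121}$ & $s_{212}$ & $s_{12121}$ & $s_{21212}$ & $w_0$\\ \hline
gains & $0$ & $1$ & $1$ & $1$ & $1,3$ & $1,3$ & $2,4$
\end{tabular}
\end{center}
These are reduced unless $y$ is $s_{212}$ or $s_{21212}$. The remaining moves, with their gains, are
\begin{align*}
(s_{02},s_{212})&\to(s_0,s_1)\ [1],\quad (s_{02},s_1)\ [2],\\
(s_{02},s_{21212})&\to(s_0,s_{121})\ [1],\quad (s_{02},s_{121})\ [2],\\
(s_0,s_{121})&\to(s_{010},s_2)\ [0],\\
(s_{010},s_2)&\to(s_1,s_2)\ [0],\quad (s_1,s_{02})\ [1].
\end{align*}
The element $s_{02}$ has a single fixed point, and the stabiliser of this point in $W$ is $\{1,s_2\}$. So the leaves with $E^\phi\ne\emptyset$ are the following.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
leaf & gain & $\nu$ & angle & admissible for & equality in \eqref{eq:main}\\ \hline
$(s_{02},1)$ & $0$ & $2$ & $\pi$ & $r\ge2$ & $r=2$\\
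$(s_0,s_1)$ & $2$ & $3$ & $2\pi/3$ & $r\ge3$ & $r=3$\\
$(s_1,s_2)$ & $2$ & $6$ & $\pi/3$ & $r\ge6$ & never\\
$(s_1,s_2)$ & $4$ & $6$ & $\pi/3$ & $r\ge6$ & always
\end{tabular}
\end{center}
Thus one word is fixed by both promotion and evacuation if $r=2$, $r=3$ or $r\ge6$, and no word is fixed if $r$ is $1$, $4$ or $5$. For $r\le6$ this is consistent with the orbit counts for promotion in \cite{W}. For $r>6$ it agrees with Corollary \ref{cor:closed}, since $\xi$ fixes only the letter of weight zero.

\end{document}
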